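\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-nn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\info}{\mathsf{I}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
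\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Regular cross sections for actions of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real linear algebraic groups for which Rudolph's representation theorem holds. Every free Borel action of such a group has a cocompact cross section with a locally finite distance set if and only if the group has polynomial growth and its Lie algebra has a basis with algebraic structure constants. Every free Borel action of the isometry group of \(\R^d\), \(d\ge2\), admits an equivariant tiling by congruent copies of a single convex polytope.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find the groups to which the two-step representation theorem extends. D.~Rudolph \cite{Ru76} proved that a free measure preserving flow has, off a null set, a cross section whose gaps take only two values. K.~Slutsky removed the null set in \cite{Sl-reg}. In \cite{Sl-dist} he described, for every set \(S\subseteq\R^{>0}\) bounded away from zero, the free Borel flows that have a cross section with all gaps in \(S\). These results show that the continuous geometry of the orbits of any free flow can be encoded by finitely many local patterns.

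Such a statement makes sense for any locally compact second countable group \(G\). Let \(G\acts X\) be a free Borel action on a standard Borel space. The \emph{distance set} of \(\CC\subseteq X\) is
\[ \D(\CC)=\{g\in G: g\CC\cap\CC\ne\varnothing\}. \]
A Borel set \(\CC\) is a \emph{cross section} if it meets every orbit and the identity is isolated in \(\D(\CC)\). It is \emph{cocompact} if \(B\CC=X\) for some compact \(B\subseteq G\). Cocompact cross sections always exist, by results of A.~S.~Kechris \cite{Ke92} and C.~Conley (see \cite[Section 2]{Sl-loe}). We call a cocompact cross section \emph{regular} if every compact subset of \(G\) contains only finitely many elements of \(\D(\CC)\). In the language of aperiodic order, a regular cross section cuts out a Delone set of finite local complexity on each orbit, with one list of local patterns for all orbits. For \(G=\R\) this says that \(\CC\) is bi-infinite on each orbit and has finitely many distinct gaps.

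For measure preserving actions of \(\R^d\), Rudolph \cite{Ru88} tiled almost all orbits by \(2^d\) rectangular boxes, and B.~Kra, A.~Quas and A.~\c{S}ahin \cite{KQS} lowered the number of boxes to \(d+1\). Slutsky \cite{Sl-loe} carried out Rudolph's construction on a set that is conull for all invariant probability measures at once. He also showed that every free Borel \(\R^d\)-flow has a cross section with a countable distance set \cite{Sl-time}. For general groups, the existence of a cross section with a countable distance set appears as a hypothesis in the work of B.~Duckworth and Slutsky \cite{DS}.

Much of the ergodic theory of flows extends to amenable groups, and one might expect the same here. It turns out that amenability is exactly what is needed to make the distance set countable, while regularity depends on growth and on arithmetic. All the obstructions are visible in one action. The \emph{Poisson action} of \(G\) is its action, by left translations in the first coordinate, on the Poisson point process in \(G\times\R\) whose intensity is the product of left Haar measure and Lebesgue measure. It is free on an invariant conull set, since the second coordinates of the points are almost surely distinct.

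By a \emph{real algebraic group} we mean an open subgroup of the group of real points of a linear algebraic group over \(\R\). Let \(\A\) be the field of real algebraic numbers. A real Lie algebra is \emph{defined over} \(\A\) if its structure constants in some basis belong to \(\A\).

\begin{theorem-nn}[see Theorem \ref{thm:main}]
Let \(G\) be a Lie group with finitely many connected components.
\begin{enumerate}[(I)]
\item Assume \(G\) is not amenable. Its Poisson action has no cross section with a countable distance set, even off a null set.
\item Assume \(G\) is amenable and has exponential growth. Every free probability preserving action of \(G\) has, off a null set, a cross section with a countable distance set. The Poisson action has no regular cross section, even off a null set.
\item Assume \(G\) is real algebraic and has polynomial growth. If its Lie algebra is defined over \(\A\), then every free Borel action of \(G\) has a regular cross section. Otherwise no free probability preserving action has one, even off a null set.
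\end{enumerate}
In particular, all free Borel actions of a real algebraic group have regular cross sections if and only if the group has polynomial growth and its Lie algebra is defined over \(\A\).
\end{theorem-nn}

Thus Rudolph's theorem holds, on every orbit, for \(\R^d\), for the Heisenberg groups, for all groups of unitriangular matrices, and for the Euclidean isometry groups. It fails for \(\mathrm{Sol}\), for the affine group of the line, and for every non-compact connected semisimple group. It also fails for all but countably many of the continuum of simply connected nilpotent Lie groups. The first assertion of (II) is a standard consequence of hyperfiniteness and is included for comparison. Non-algebraic Lie groups of polynomial growth, such as the Mautner group, are not covered by the theorem.

The arithmetic condition in (III) has a precedent in the theorem of S.~Machado \cite{Ma} that a simply connected nilpotent Lie group contains an approximate lattice exactly when its Lie algebra is defined over \(\A\). Our construction uses the cut-and-project schemes obtained by restriction of scalars, as in M.~Bj\"orklund and T.~Hartnick \cite{BH}. The window, however, is allowed to move as one travels along the orbit.

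For the Euclidean isometry group the same method gives the smallest conceivable number of tiles, and we end the paper with this example. Let \(\Delta\) be the right triangle with legs \(1\) and \(2\), familiar from the pinwheel tiling of J.~Conway and C.~Radin \cite{Ra}.

\begin{theorem-nn}[see Theorem \ref{thm:one-tile}]
Let \(d\ge2\). Every free Borel action of \(\Isom(\R^d)\) has an equivariant Borel map to the space of tilings of \(\R^d\) by congruent copies of \(\Delta\times[0,1]^{d-2}\).
\end{theorem-nn}

In particular, such a tiling can be read off from a Poisson process in \(\R^d\) by a rule that commutes with all isometries. In hyperbolic space no such rule produces a face-to-face tiling by compact convex polytopes, even when countably many shapes are allowed (Corollary \ref{cor:poisson}).

\subsection{Notations}
Groups act on the left. If \(x\) and \(y\) lie in the same orbit of a free action, \(\rho(y,x)\) is the element of \(G\) that sends \(x\) to \(y\). ``Off a null set'' means after restriction to an invariant conull Borel set. We write \(\vol\) for a right Haar measure and \(\lie g\) for the Lie algebra of \(G\).

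Suppose a Borel set \(\CC\) meets every orbit in a non-empty countable set. The Lusin--Novikov theorem gives a Borel map \(b:X\to G\) with \(b(x)^{-1}x\in\CC\). We put
\begin{equation}\label{eq:cocycle}
\alpha(g,x)=b(gx)^{-1}\,g\,b(x)\in\D(\CC),
\end{equation}
so that \(\alpha(gh,x)=\alpha(g,hx)\alpha(h,x)\). When \(\CC\) is regular, we choose \(b\) with values in a compact set. Then \(\alpha\) takes finitely many values on \(E\times X\) for every compact \(E\subseteq G\).

We use the following results of Y.~Guivarc'h \cite{Gu} and J.~Jenkins \cite{Je}; see also \cite{Br}. A Lie group with finitely many components has either polynomial or exponential growth. The growth is polynomial if and only if all eigenvalues of all operators \(\ad Y\), \(Y\in\lie g\), are purely imaginary. In that case, for every compact generating neighborhood \(V\) of the identity, \(\vol(V^n)\) is bounded above and below by constant multiples of a fixed power of \(n\).

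\section{Regions with thick boundaries}\label{sec:regions}

Throughout this section \(G\) is a Lie group of polynomial growth with finitely many components, \(G\acts X\) is a free Borel action, and \(\CC_0\) is a cocompact cross section. Fix a compact symmetric generating neighborhood \(V\) of the identity with \(V\CC_0=X\). It may be taken as large as we wish. Distinct points \(x,y\in\CC_0\) are \emph{adjacent} if they lie in the same orbit and \(\rho(y,x)\in V^3\). This defines a locally finite Borel graph, whose path metric we denote by \(\dist\). We have
\[ \rho(y,x)\in V^n\implies\dist(x,y)\le n\implies\rho(y,x)\in V^{3n}. \]
For the first implication, write \(\rho(y,x)\) as a word in \(V\) and replace each intermediate point of the orbit by a point of \(\CC_0\) that is \(V\)-close to it.

Our first lemma builds a toast, in the sense of \cite{GJKS}, whose regions are surrounded by any prescribed number of layers. The choice of the centers follows an idea of C.~Boykin and S.~Jackson \cite{BJ}.

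\begin{lemma}\label{lem:toast}
Let \((\ell_n)_{n\ge1}\) be positive integers. There are Borel sets \(M_n\subseteq\CC_0\) and, for each pair \(t=(n,c)\) with \(c\in M_n\), a function \(\delta_t:\CC_0\cap Gc\to\{0,1,2,\dots\}\) with \(\delta_t(c)=0\), such that \(\delta_t(x)\) is Borel in \((t,x)\) and the following holds. Call \(n\) the level of \(t\), and call \(P_t=\{x:\delta_t(x)\le\ell_n\}\) its region.
\begin{enumerate}[(i)]
\item The values of \(\delta_t\) at adjacent points differ by at most \(1\).
\item Regions are finite, and distinct pairs of the same level have disjoint regions.
\item If \(t'\) has a higher level than \(t\) and lies in the same orbit, then \(\delta_{t'}\) is constant on \(P_t\).
\item For every \(x\in\CC_0\) there are pairs \(t\) of arbitrarily high level with \(\delta_t(x)=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Set \(R_0=1\) and \(R_n=(\ell_n+1)(4R_{n-1}+1)\). Recall from \cite{KST} that a locally finite Borel graph has a Borel maximal independent set, and that a Borel graph with degrees less than \(q\) has a Borel proper coloring with \(q\) colors.

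Let \(W_n\) be a Borel maximal subset of \(\CC_0\) with pairwise distances greater than \(R_n/2\). As \(y\) runs over the points of \(W_n\) within distance \(4R_n\) of a given \(x\), the sets \(V^{\lfloor R_n/4\rfloor}\rho(y,x)\) are disjoint subsets of \(V^{13R_n}\). By the volume estimate, the number of such \(y\) is at most some \(q\) independent of \(n\) and \(x\). So we can split \(W_n\) into Borel sets \(W_n^1,\dots,W_n^q\), each with pairwise distances greater than \(4R_n\). For every \(x\in\CC_0\) there is an \(i\) such that
\[ \liminf_{n\to\infty}\dist(x,W_n^i)/R_n\le1/2. \]
Since \(R_n\to\infty\), this condition depends only on the orbit of \(x\). On each orbit let \(M_n=W_n^i\) for the least such \(i\).

We define \(\delta_t\) by induction on the level, checking along the way that \(P_{(n,c)}\) lies in the ball of radius \(2R_n\) around \(c\). Consider walks that may cross an edge at cost \(1\) and may jump at no cost between any two points of a region of level less than \(n\). Let \(\delta_{(n,c)}(x)\) be the least cost of a walk from \(x\) to the ball of radius \(R_n\) around \(c\). Items (i) and (iii) are immediate, and (iv) follows from the choice of \(M_n\).

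By (ii) and (iii) for the earlier levels, any two earlier regions are nested or disjoint. A succession of free jumps therefore stays in one region, whose diameter is at most \(4R_{n-1}\). Hence the endpoints of a walk of cost at most \(\ell_n\) are within \(R_n\) of each other. This gives the claimed bound on \(P_{(n,c)}\), and (ii) follows.
\end{proof}

We are going to describe a pattern near each point of \(\CC_0\) by a point of a compact \(G\)-space \(Y\). The pattern will change by one permitted move each time a layer is crossed. The next definition lists what we need from these moves. A \emph{steering system} for \(G\) consists of the following.
\begin{itemize}
\item Closed normal subgroups \(G=G_0\supseteq G_1\supseteq\dots\supseteq G_s=\{1\}\), together with a compatible complete bi-invariant metric on each \(G_j/G_{j+1}\) that is invariant under conjugation by \(G\). For \(u\in G_j\), we write \(\|u\|_j\) for the distance from \(uG_{j+1}\) to the identity.
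\item A continuous action of \(G\) on a compact metrizable space \(Y\), and \(G\)-invariant \(\sigma\)-compact equivalence relations \(\equiv_j\) on \(Y\), \(0\le j<s\). The relation \(\equiv_0\) has a single class, and \(uy\equiv_jy\) for all \(u\in G_j\) and \(y\in Y\).
\item For each \(n\ge1\), an integer \(\ell_n\ge1\) and a non-empty closed \(G\)-invariant set \(\PP_n\subseteq Y^{\ell_n+1}\). Its elements \(p=(p(0),\dots,p(\ell_n))\) are called \emph{paths}.
\end{itemize}
We require that whenever \(j<s\), \(p\in\PP_n\) and \(z\equiv_jp(\ell_n)\), there exist \(p'\in\PP_n\) and \(u\in G_j\) such that
\begin{equation}\label{eq:steer}
p'(0)=p(0),\qquad p'(i)\equiv_jp(i)\text{ for all }i,\qquad z=u\,p'(\ell_n),\qquad\|u\|_j\le2^{-n}.
\end{equation}
The set of quadruples \((p,z,p',u)\) satisfying these conditions is \(\sigma\)-compact. By the Arsenin--Kunugui theorem \cite[18.18]{Ke95}, \(p'\) and \(u\) can therefore be chosen as Borel functions of \((p,z)\).

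\begin{theorem}\label{thm:steering}
Given a steering system, there is a Borel map \(\psi:\CC_0\to Y\) with the following property. If \(Q\subseteq\CC_0\) is a non-empty set of pairwise adjacent points and \(x\) lies in the orbit of \(Q\), then
\[ \{\rho(x,y)\psi(y):y\in Q\}\subseteq\{p(i),p(i+1)\} \]
for some path \(p\) and some index \(i\).
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:toast} to the sequence \((\ell_n)\). For \(t=(n,c)\) write \(n(t)=n\), \(c(t)=c\) and \(\ell(t)=\ell_n\). Call \(t'\) an ancestor of \(t\) if \(n(t')>n(t)\) and \(\delta_{t'}(c(t))<\ell(t')\). Ancestors exist by (iv), and there is at most one on each level by (ii). Let \(t^+\) be the lowest one, and put
\[ i(t)=\delta_{t^+}(c(t)),\qquad\rho_t=\rho\bigl(c(t),c(t^+)\bigr). \]
If \(t'\ne t^+\) is an ancestor of \(t\), then \(\delta_{t'}(c(t^+))=\delta_{t'}(c(t))\) by (iii), so \(t'\) is also an ancestor of \(t^+\). Consequently every ancestor \(t'\) occurs in the sequence \(t_0=t\), \(t_{k+1}=t_k^+\), and if \(t'=t_{k+1}\), then \(i(t_k)=\delta_{t'}(c(t))\). By (iv), \(i(t_k)=0\) for some \(k\). The least such \(k\) is the \emph{rank} of \(t\).

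We shall find paths \(p_t\in\PP_{n(t)}\), depending on \(t\) in a Borel way, such that
\begin{equation}\label{eq:match}
p_t\bigl(\ell(t)\bigr)=\rho_t\,p_{t^+}\bigl(i(t)\bigr)\quad\text{for all }t.
\end{equation}
In words, the pattern on the outermost layer of a region agrees with the pattern around that region.

Suppose for the moment that this has been done. For \(y\in\CC_0\), let \(t(y)\) be the pair \(t\) of lowest level with \(\delta_t(y)<\ell(t)\), and for \(t=t(y)\) set
\begin{equation}\label{eq:psi}
\psi(y)=\rho\bigl(y,c(t)\bigr)\,p_t\bigl(\delta_t(y)\bigr).
\end{equation}
Given \(Q\), let \(t\) be a pair of lowest level among the \(t(y)\), \(y\in Q\). By (i), \(Q\subseteq P_t\), and \(\delta_t\) takes at most two values on \(Q\), which are consecutive. So it is enough to show that \eqref{eq:psi} holds with this \(t\) for all \(y\in Q\). If \(\delta_t(y)<\ell(t)\), then \(t(y)=t\). If \(\delta_t(y)=\ell(t)\), then \(t(y)\) has a higher level than \(t\) by (ii). Item (iii) now gives \(t(y)=t^+\) and \(\delta_{t^+}(y)=i(t)\), and \eqref{eq:psi} for \(t\) follows from \eqref{eq:match}.

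It remains to solve \eqref{eq:match}. Let \(\equiv_s\) denote equality. We prove by induction on \(j\le s\) that there is a Borel family \((p_t)\) for which the two sides of \eqref{eq:match} are \(\equiv_j\)-equivalent. For \(j=0\), take any one path for each level. Suppose \((p_t)\) works for some \(j<s\).

We first make the errors small. By induction on the rank we choose \(p_t'\in\PP_{n(t)}\) and \(u_t\in G_j\) so that
\[ p_t'(0)=p_t(0),\qquad p_t'(i)\equiv_jp_t(i)\text{ for all }i,\qquad
\rho_t\,p_{t^+}'\bigl(i(t)\bigr)=u_t\,p_t'\bigl(\ell(t)\bigr),\qquad\|u_t\|_j\le2^{-n(t)}. \]
The point \(z=\rho_tp'_{t^+}(i(t))\) is known by the time \(t\) is treated. Indeed, if \(t\) has rank zero, then \(z\) is going to be \(\rho_tp_{t^+}(0)\) whichever \(p'_{t^+}\) is chosen. Otherwise \(t^+\) has smaller rank than \(t\). In both cases \(z\equiv_j\rho_tp_{t^+}(i(t))\equiv_jp_t(\ell(t))\), so \eqref{eq:steer} provides \(p_t'\) and \(u_t\) in a Borel way.

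Next we absorb the errors by moving the paths. Define elements of \(G_j\) by
\[ v_t^{0}=1,\qquad v_t^{k+1}=\rho_t\,v_{t^+}^{k}\,\rho_t^{-1}\,u_t. \]
By the invariance properties of the metric on \(G_j/G_{j+1}\), the distance between the images of \(v_t^{k+1}\) and \(v_t^k\) is \(\|u_{t_k}\|_j\le2^{-k}\). These images therefore converge. Lifting the limit by a Borel section of \(G_j\to G_j/G_{j+1}\), we obtain \(v_t\in G_j\) with \(\rho_tv_{t^+}\rho_t^{-1}u_t\in G_{j+1}v_t\). The paths \(p_t''=v_tp_t'\) satisfy
\[ \rho_t\,p''_{t^+}\bigl(i(t)\bigr)=\rho_tv_{t^+}\rho_t^{-1}u_t\,p_t'\bigl(\ell(t)\bigr)\in G_{j+1}\,p_t''\bigl(\ell(t)\bigr), \]
so they work for \(j+1\).
\end{proof}

\section{Regular cross sections from arithmetic groups}\label{sec:arithmetic}

Several times we shall need the Tarski--Seidenberg theorem in the following form (see \cite{BCR}). A subset of \(\R^n\) defined by a first order formula in the language of ordered fields with parameters in \(\A\) is semialgebraic over \(\A\), and its points with coordinates in \(\A\) are dense in it. Its connected components are again semialgebraic over \(\A\). In a family of sets that is semialgebraic over \(\A\), having a given dimension and a given number of components are conditions of this kind on the parameter.

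\begin{lemma}\label{lem:form}
Let \(G\) be a real algebraic group of polynomial growth whose Lie algebra is defined over \(\A\). As a Lie group, \(G\) is isomorphic to \(\mathbf G(\R)\), where \(\mathbf G=\mathbf N\rtimes\mathbf K\) is a semidirect product defined over \(\A\), the group \(\mathbf N\) is unipotent, and \(\mathbf K(\R)\) is compact.
\end{lemma}

\begin{proof}
Take a Levi decomposition \(G=U\rtimes L\), with \(U\) unipotent and \(L\) reductive, and a Cartan decomposition \(L=K\exp\lie p\). For \(Y\in\lie p\) the operator \(\ad Y\) on \(\lie g\) is diagonalizable over \(\R\), so polynomial growth forces it to vanish. Thus \(N=U\times\exp\lie p\) is a simply connected nilpotent normal subgroup, and \(G=N\rtimes K\) with \(K\) compact.

The nilradical \(\lie m\) of \(\lie g\) is defined over \(\A\), because in characteristic zero the nilradical commutes with extension of scalars. We have \(\lie m=\lie n\oplus\lie z\), where \(\lie z=\lie m\cap\lie k\). Elements of \(\lie z\) act on \(\lie g\) by operators that are both nilpotent and semisimple, so they are central. Approximate \(\lie z\) by a subspace \(\lie z'\) of the center of \(\lie m\) that is rational over \(\A\) and is still complementary to \(\lie n\). Then \(\lie n\cong\lie m/\lie z'\) is defined over \(\A\). The Baker--Campbell--Hausdorff formula turns \(N\) into the group of real points of a unipotent \(\A\)-group \(\mathbf N\).

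Using a faithful representation of \(K\) and the action of \(K\) on \(\lie n\), embed \(K\) in \(M=\GL_r(\R)\times\mathrm{Aut}(\lie n)\), which is a matrix group defined over \(\A\). Conjugating \(K\) inside \(M\) does not change the isomorphism type of \(N\rtimes K\). By the theorem of D.~Montgomery and L.~Zippin \cite{MZ}, \(K\) has a neighborhood \(O\) in \(M\) such that every compact subgroup contained in \(O\) is conjugate to a subgroup of \(K\). We may assume that \(O\) is the intersection of \(M\) with a finite union of rational balls.

Like every compact matrix group, \(K\) is the zero set of a real polynomial. For a polynomial \(f\) of at most the same degree, consider the condition that its zero set \(K_f\) in \(M\) is a compact subgroup, is contained in \(O\), and has the same dimension and number of components as \(K\). Some real \(f\) satisfies this condition, hence so does some \(f\) with coefficients in \(\A\). The corresponding group \(K_f\) is conjugate to \(K\). Its Zariski closure \(\mathbf K\) is defined over \(\A\), and \(\mathbf K(\R)=K_f\).
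\end{proof}

For \(G=N\rtimes K\) as in Lemma \ref{lem:form}, let \(G_0=G\), \(G_1=N\), and \(G_{j+1}=[N,G_j]\) for \(j\ge1\). Let \(s\ge1\) be such that \(G_s=\{1\}\). We give \(G_0/G_1=K\) a bi-invariant metric and each of the vector spaces \(G_j/G_{j+1}\), \(j\ge1\), a \(K\)-invariant norm. All these metrics are invariant under conjugation by \(G\).

\begin{lemma}\label{lem:lattice}
There are a Lie group \(H\), closed normal subgroups \(H=H_0\supseteq H_1\supseteq\dots\supseteq H_{s-1}\) with finitely many components, and a discrete subgroup \(\Gamma\le G\times H\), such that for every \(j<s\) the group \(\Gamma_j=\Gamma\cap(G_j\times H_j)\) is cocompact in \(G_j\times H_j\) and has dense projection to \(G_j\).
\end{lemma}

\begin{proof}
Fix an embedding \(\mathbf G\le\GL_m\) over \(\A\). The Lie algebra of \(K\) has a basis \(Y_1,\dots,Y_r\) of diagonalizable matrices with eigenvalues in \(i\Z\), since it is spanned by Lie algebras of circles. Also, \(K\) has a finite subgroup \(F\) that meets all components. (The normalizer of a maximal torus \(T\) meets all components. It is an extension of a finite group \(W\) by \(T\), and the class of this extension comes from the \(|W|\)-torsion subgroup of \(T\).) By the Tarski--Seidenberg theorem, we may assume that the matrices \(Y_a\) and the elements of \(F\) have entries in \(\A\).

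Choose \(\theta\) with \(2\cos\theta=(1-\sqrt{13})/2\). The number \(e^{i\theta}\) is an algebraic unit. It is not a root of unity, because \(2\cos\theta\) has a conjugate greater than \(2\). The matrix \(\kappa_a=\exp(\theta Y_a)\) has entries in \(\A\), its eigenvalues are algebraic units, and each of its non-zero powers generates a dense subgroup of the circle \(\exp(\R Y_a)\).

Let \(k\subseteq\R\) be a number field, different from \(\Q\), over which \(\mathbf N\), \(\mathbf K\), the embedding, and all these matrices are defined. Denote its ring of integers by \(\mathcal O\). Let \(\Gamma\) be the stabilizer in \(\mathbf G(k)\) of the \(\mathcal O\)-lattice \(\sum_{f\in F}f\mathcal O^m\). Write \(\mathbf G_0=\mathbf G\), let \(\mathbf G_1,\mathbf G_2,\dots\) be the lower central series of \(\mathbf N\), and put
\[ H_j=\prod_v\mathbf G_j(k_v), \]
where \(v\) runs over the archimedean places of \(k\) other than the given inclusion in \(\R\). The diagonal embedding makes \(\Gamma\) a discrete subgroup of \(G\times H\), and \(\Gamma_j\) is an arithmetic subgroup of \(\mathbf G_j\).

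By the compactness criterion of Borel--Harish-Chandra and Mostow--Tamagawa, an arithmetic subgroup of a linear algebraic \(k\)-group with no non-trivial \(k\)-split torus is cocompact in the product of the groups of points over all archimedean completions (apply \cite[Theorem 4.12]{PR} to the restriction of scalars). Since \(K\) is compact, \(\mathbf G\) has no non-trivial split torus even over \(\R\). So each \(\Gamma_j\) is cocompact in \(G_j\times H_j\).

Let \(j\ge1\) and let \(Y\) be a \(k\)-rational element of the Lie algebra of \(G_j\). As \(\exp(\tau Y)\) is a polynomial in \(\tau\), it belongs to \(\Gamma_j\) for all \(\tau\in q\mathcal O\), where \(q\) is a suitable positive integer. The set \(q\mathcal O\) is dense in \(\R\) because \(k\ne\Q\). Hence \(\Gamma_j\) is dense in \(G_j\). Finally, \(\kappa_a^{\pm1}\) are integral over \(\Z\), so \(\kappa_a\) stabilizes some \(\mathcal O\)-lattice in \(k^m\). Stabilizers of any two lattices are commensurable, and therefore a positive power of \(\kappa_a\) lies in \(\Gamma\). The closure of \(\Gamma\) in \(G\) thus contains \(N\), \(F\), and all the circles \(\exp(\R Y_a)\), so it is equal to \(G\).
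\end{proof}

\begin{theorem}\label{thm:positive}
Let \(G\) be a real algebraic group of polynomial growth whose Lie algebra is defined over \(\A\), and let \(\Lambda\le G\) be the projection of the group \(\Gamma\) from Lemma \ref{lem:lattice}. Every free Borel action of \(G\) has a regular cross section \(\CC\) with \(\D(\CC)\subseteq\Lambda\).
\end{theorem}

\begin{proof}
We set up a steering system. Let \(L_j=G_j\times H_j\), let \(Y=L_0/\Gamma\), and let \(\equiv_j\) be the orbit equivalence relation of the normal subgroup \(L_j\) on \(Y\). Fix a compact symmetric generating neighborhood \(\Omega_j\) of the identity in \(H_j\) and a compact set \(E\subseteq L_0\) with \(E\Gamma=L_0\).

Given \(n\) and \(j\), the set \(U=\{u\in G_j:\|u\|_j<2^{-n}\}\) is open in \(G_j\) and invariant under conjugation. Density gives \((U\times H_j)\Gamma_j=L_j\), and compactness of \(L_j/\Gamma_j\) then gives \((U\times\Omega_j^r)\Gamma_j=L_j\) for some \(r\). Conjugating by the elements of \(E\), we find \(r_{n,j}\ge1\) such that
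\begin{equation}\label{eq:reach}
L_jy=\bigl(U\times\Omega_j^{r_{n,j}}\bigr)y\quad\text{for all }y\in Y.
\end{equation}
Let \(\ell_n=\sum_{j<s}r_{n,j}\), and divide the \(\ell_n\) steps of a path into consecutive blocks of lengths \(r_{n,0},\dots,r_{n,s-1}\). Let \(\PP_n\) consist of those \(p\) for which \(p(i+1)\in\Omega_jp(i)\) whenever the step from \(i\) to \(i+1\) is in block \(j\). This set is closed, and it is \(G\)-invariant because \(G\) commutes with \(H\).

To check \eqref{eq:steer}, let \(y\) be the point of \(p\) at which block \(j\) begins. All later points of \(p\), as well as \(z\), belong to \(L_jy\). By \eqref{eq:reach}, \(z=uhy\) with \(u\in U\) and \(h\in\Omega_j^{r_{n,j}}\). Let \(p'\) follow \(p\) up to \(y\), go from \(y\) to \(hy\) during block \(j\), and stay at \(hy\) afterwards.

Let \(\psi:\CC_0\to Y\) be given by Theorem \ref{thm:steering}. For adjacent \(x\) and \(y\) there is \(\omega\in\bigcup_j\Omega_j\) with \(\psi(y)=(\rho(y,x),\omega)\psi(x)\). Choose a Borel map \(e:\CC_0\to E\) such that \(\psi(x)=e(x)\Gamma\). Then
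\[ e(y)^{-1}\bigl(\rho(y,x),\omega\bigr)e(x) \]
belongs to \(\Gamma\) and to a fixed compact subset of \(L_0\), and hence to a fixed finite subset of \(\Gamma\). Let \(e_G(x)\) be the \(G\)-coordinate of \(e(x)\), and put \(\hat x=e_G(x)^{-1}x\). We have shown that there is a finite set \(S_0\subseteq\Lambda\) such that \(\rho(\hat y,\hat x)\in S_0\) for all adjacent \(x\) and \(y\).

The set \(\CC=\{\hat x:x\in\CC_0\}\) is Borel, being a countable-to-one Borel image, and \(\D(\CC)\subseteq\Lambda\). It is cocompact because \(e_G\) is bounded. If \(\rho(\hat y,\hat x)\) lies in a given compact set, then \(\dist(x,y)\) is bounded, so \(\rho(\hat y,\hat x)\) is a product of boundedly many elements of \(S_0\). Thus \(\CC\) is a regular cross section.
\end{proof}

\section{Three obstructions}\label{sec:obstructions}

The first obstruction is growth. In a group of exponential growth, the first \(n\) local patterns met along a suitable ray locate the cross section near the starting point with exponential accuracy in one direction. Diverging rays must then share an amount of information that is linear in \(n\). The Poisson action does not allow this, for the same reason that makes it uniformly mixing in the sense of \cite{RW}. We write \(\ent\) for Shannon entropy and \(\info\) for mutual information.

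\begin{theorem}\label{thm:growth}
Let \(G\) be a Lie group of exponential growth with finitely many components. Its Poisson action has no regular cross section, even off a null set.
\end{theorem}

\begin{proof}
Suppose \(\CC\) is a regular cross section for an invariant conull part \((X,\mu)\) of the Poisson action. Let \(b\) and \(\alpha\) be as in \eqref{eq:cocycle}, with \(b\) taking values in a compact set \(B\). Choose \(a\in\exp\lie g\) such that \(\Ad a\) has an eigenvalue \(\lambda\) of modulus \(e^\chi>1\). Implicit constants below do not depend on \(n\).

We begin by observing that the distribution of \(b\) has bounded density with respect to Haar measure. Fix a compact neighborhood \(U\) of the identity. For a Borel set \(A\subseteq B\), invariance of \(\mu\) gives
\[ \vol(U)\,\mu(b\in A)=\int\vol\{g\in U:b(gx)\in A\}\,d\mu(x). \]
The set under the integral is covered by the sets \(Ah\) with \(h\in B^{-1}U\) and \(hx\in\CC\). There are at most \(|\D(\CC)\cap B^{-1}UU^{-1}B|\) such \(h\), and the observation follows.

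Fix a Riemannian metric on \(G\). Divide \(B\) into the Voronoi cells of a maximal \(e^{-\chi n}\)-separated subset of \(B\), and let \(\eta_n(x)\) be the cell that contains \(b(x)\). Counting cells, we get
\begin{equation}\label{eq:upper}
\ent(\eta_n)\le\chi n\dim G+O(1).
\end{equation}
Fix a norm on \(\lie g\) and \(r>0\) such that \(\exp\) is injective on the closed ball of radius \(r\|\Ad a\|\). Partition \(B\) into finitely many Borel pieces \(A\) with \(AA^{-1}\subseteq\exp\{Y:\|Y\|\le r\}\). Let \(\xi(x)\) record \(\alpha(a,x)\) together with the piece that contains \(b(x)\). The function \(\xi\) takes finitely many values. For \(h\in G\) put
\[ \xi_n^h(x)=\bigl(\xi(a^jhx)\bigr)_{0\le j<n}. \]
We claim that for each fixed \(h\),
\begin{equation}\label{eq:lower}
\info(\xi_n^h;\eta_n)\ge\chi n-O(1).
\end{equation}

First let \(h=1\), and suppose \(\xi_n^1(x)=\xi_n^1(x')\). For \(j<n\) we can write \(b(a^jx)b(a^jx')^{-1}=\exp Y_j\) with \(\|Y_j\|\le r\). Since \(b(ay)=a\,b(y)\,\alpha(a,y)^{-1}\), we have \(\exp Y_{j+1}=a(\exp Y_j)a^{-1}\), and hence \(Y_{j+1}=(\Ad a)Y_j\) by the choice of \(r\). Let \(f:\lie g\to\mathbb C\) be a linear functional with \(f\circ\Ad a=\lambda f\) and \(\operatorname{Re}f\ne0\). Then \(|f(Y_0)|=O(e^{-\chi n})\). So \(b(x)\) lies within \(O(e^{-\chi n})\) of \(\Sigma\,b(x')\), where \(\Sigma\) is the exponential of a fixed bounded part of the hyperplane \(\ker\operatorname{Re}f\).

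It follows that the cells compatible with any given value of \(\xi_n^1\) have total Haar measure \(O(e^{-\chi n})\), and therefore total probability \(O(e^{-\chi n})\). Mutual information is the average relative entropy of the conditional distribution of \(\eta_n\) with respect to its unconditional distribution. A distribution supported on a set of unconditional probability \(q\) has relative entropy at least \(-\log q\). This proves \eqref{eq:lower} for \(h=1\).

For general \(h\), the point \(b(hx)=h\,b(x)\,\alpha(h,x)^{-1}\) is the image of \(b(x)\) under one of finitely many maps that are Lipschitz on \(B\). So \(\eta_n(x)\) leaves only \(O(1)\) possibilities for \(\eta_n(hx)\), and
\[ \info(\xi_n^h;\eta_n)\ge\info(\xi_n^h;\eta_n\circ h)-O(1)=\info(\xi_n^1;\eta_n)-O(1). \]
The claim is proved.

Next we find many diverging rays. Let \(\lie u\subseteq\lie g\) be the real part of the sum of the generalized eigenspaces of \(\Ad a\) for eigenvalues of modulus greater than \(1\). We show that for non-zero \(Y\in\lie u\) and compact \(E\subseteq G\),
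\begin{equation}\label{eq:diverge}
a^i\exp(Y)\,a^{-j}\in E\quad\text{for only finitely many pairs }i,j\ge0.
\end{equation}
Put \(Y^{(i)}=(\Ad a)^iY\in\lie u\). The adjoint operator of the element in \eqref{eq:diverge} is \(e^{\ad Y^{(i)}}(\Ad a)^{i-j}\). The operator \(\ad Y^{(i)}\) strictly raises the filtration of \(\lie g\) by moduli of eigenvalues of \(\Ad a\). It is therefore nilpotent, and \(\lambda^{i-j}\) is an eigenvalue of the product. For the pairs in question, this bounds \(|i-j|\). Hence \(e^{\ad Y^{(i)}}\) is bounded, and so is its logarithm \(\ad Y^{(i)}\). The map \(\ad\) is injective on \(\lie u\), since \(\Ad a\) fixes the center of \(\lie g\) pointwise. As \(\|Y^{(i)}\|\to\infty\), the index \(i\) is bounded too.

Let \(m=\dim G+1\), fix a non-zero \(Y\in\lie u\), and for \(1\le k\le m\) put \(h_k=\exp(kY)\) and \(\zeta_k=\xi_n^{h_k}\). Given \(\epsilon>0\), choose a compact set \(E\subseteq G\) and a finite-valued function \(\xi'\), depending only on the part of the configuration in \(E\times\R\), such that \(\ent(\xi\mid\xi')+\ent(\xi'\mid\xi)<\epsilon\). Define \(\zeta_k'\) from \(\xi'\) in the same way as \(\zeta_k\) was defined from \(\xi\). The variable \(\xi'(a^jh_kx)\) depends only on the part of \(x\) over \((a^jh_k)^{-1}E\). By \eqref{eq:diverge}, the strings \(\zeta_1',\dots,\zeta_m'\) become independent once a bounded number of initial terms is deleted. Hence
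\[ \sum_k\ent(\zeta_k)-\ent(\zeta_1,\dots,\zeta_m)\le mn\epsilon+O(1). \]
By subadditivity of conditional entropy,
\[ \sum_k\info(\zeta_k;\eta_n)\le\sum_k\ent(\zeta_k)-\ent(\zeta_1,\dots,\zeta_m\mid\eta_n)\le mn\epsilon+\ent(\eta_n)+O(1). \]
Substituting \eqref{eq:upper} and \eqref{eq:lower} and letting \(n\to\infty\), we obtain \(m\chi\le m\epsilon+(m-1)\chi\). This is false for \(\epsilon<\chi/m\).
\end{proof}

The second obstruction is arithmetic. The proof follows the classical principle that a rigid algebraic structure is defined over a number field. We apply derivations of the field \(\R\) to the cocycle \(\alpha\). Non-zero derivations are not measurable, but this does no harm, since \(\alpha\) locally takes finitely many values.

\begin{proposition}\label{prop:algebraic}
Let \(G\) be a real algebraic group. If some free probability preserving action of \(G\) has a regular cross section, then \(\lie g\) is defined over \(\A\).
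\end{proposition}

\begin{proof}
Let \(G\le\GL_m(\R)\), let \((X,\mu)\) be the action, and let \(b\) and \(\alpha\) be as in \eqref{eq:cocycle}. Write \(g\cdot Z=gZg^{-1}\) for \(Z\in\lie{gl}_m(\R)\). Fix a derivation \(\partial\) of the field \(\R\) and apply it to matrices entrywise. The map \(\Theta(g)=(\partial g)g^{-1}\) satisfies
\begin{equation}\label{eq:crossed}
\Theta(gh)=\Theta(g)+g\cdot\Theta(h).
\end{equation}
Let \(P\) run over a finite generating set of the ideal of real polynomials that vanish on \(G\), and let \(P^\partial\) be obtained by applying \(\partial\) to the coefficients of \(P\). Applying \(\partial\) to \(P(g)=0\) gives
\begin{equation}\label{eq:linear}
P^\partial(g)+dP_g\bigl(\Theta(g)g\bigr)=0.
\end{equation}
For each \(g\in G\), the common kernel of the functionals \(Z\mapsto dP_g(Zg)\) is \(\lie g\). So the class \(\bar\Theta(g)\) of \(\Theta(g)\) in \(\lie{gl}_m(\R)/\lie g\) is the unique solution of a linear system whose coefficients are continuous in \(g\). In particular, \(\bar\Theta\) is continuous.

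Define
\[ \kappa(g)=\int b(gx)\cdot\Theta\bigl(\alpha(g,x)\bigr)\,d\mu(x). \]
By regularity, the integrand is Borel in \((g,x)\) and is bounded when \(g\) stays in a compact set. The cocycle identity, the relation \(b(ghx)\alpha(g,hx)=g\,b(hx)\), and invariance of \(\mu\) show that \(\kappa\) satisfies \eqref{eq:crossed}. Thus \(g\mapsto(\kappa(g),g)\) is a Borel homomorphism to \(\lie{gl}_m(\R)\rtimes G\), and so \(\kappa\) is smooth.

Apply \(\bar\Theta\) to both sides of \(b(gx)\alpha(g,x)=g\,b(x)\) and integrate. If \(v\) is a matrix representing \(\int\bar\Theta(b(x))\,d\mu(x)\), the result is
\[ v+\kappa(g)\equiv\Theta(g)+g\cdot v\pmod{\lie g}. \]
Replace \(\kappa(g)\) by \(\kappa(g)+v-g\cdot v\). The new map is still smooth and satisfies \eqref{eq:crossed}. It is congruent to \(\Theta\) modulo \(\lie g\), so it also satisfies \eqref{eq:linear}.

Let \(\kappa'\) be the differential of \(\kappa\) at the identity, and let \(Y\in\lie g\). Differentiating \eqref{eq:linear} for \(\kappa\) and using \(\kappa(1)=0\), we get \(dP^\partial_1(Y)+dP_1(\kappa'Y)=0\). On the other hand, applying \(\partial\) to \(dP_1(Y)=0\) gives \(dP_1^\partial(Y)+dP_1(\partial Y)=0\). Hence \(\nabla Y=\partial Y-\kappa'Y\) belongs to \(\lie g\). Both \(\partial\) and \(\kappa'\) obey the Leibniz rule for the bracket, the latter by \eqref{eq:crossed}. Therefore \(\nabla:\lie g\to\lie g\) is an additive map with
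\[ \nabla(\tau Y)=(\partial\tau)Y+\tau\nabla Y,\qquad\nabla[Y,Z]=[\nabla Y,Z]+[Y,\nabla Z]. \]
Let \(\sigma=(\sigma_{ij}^k)\) be the structure constants of \(\lie g\) in a basis \((e_i)\), and let \(T\) be the \(\R\)-linear operator with \(Te_i=\nabla e_i\). Then
\[ \sum_k(\partial\sigma_{ij}^k)e_k=[Te_i,e_j]+[e_i,Te_j]-T[e_i,e_j]. \]
This says that \(\partial\sigma\) is tangent to the orbit of \(\sigma\) under changes of basis. The derivation \(\partial\) was arbitrary.

Let \(w=(w_1,\dots,w_r)\) be a transcendence basis of \(\Q(\sigma)\). By the implicit function theorem, \(\sigma=\varphi(w)\) for an analytic map \(\varphi\) that is defined near \(w\) and is semialgebraic over \(\A\). The derivation \(\partial/\partial w_i\) of \(\Q(w)\) extends to \(\R\), and any extension sends \(\sigma\) to the \(i\)th partial derivative of \(\varphi\) at \(w\).

Consider the set of points \(w'\) such that the tangent space to the orbit of \(\varphi(w')\) contains all partial derivatives of \(\varphi\) at \(w'\) and has the same dimension as it does at \(w\). This set is semialgebraic over \(\A\) and contains \(w\). No non-zero polynomial over \(\A\) vanishes at \(w\), so the set contains a ball around \(w\). Along a segment from \(w\) to a rational point \(w'\) of this ball, the velocity of \(\varphi\) is given by the infinitesimal action of an operator \(T(\tau)\) on \(\varphi\). Since the dimension is constant, \(T(\tau)\) can be chosen continuous. Solving the linear equation \(\dot A=T(\tau)A\), \(A(0)=1\), produces a change of basis that takes \(\sigma\) to \(\varphi(w')\), and the coordinates of \(\varphi(w')\) belong to \(\A\).
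\end{proof}

The third obstruction rules out countable distance sets as well. We compare the cocycle with a small perturbation of itself, in the spirit of S.~Popa's deformation and spectral gap arguments \cite{Po} and of A.~Ioana's work \cite{Io}. The device of generating a Poisson process cell by cell from independent labels is standard; see, for instance, \cite{AM}.

\begin{theorem}\label{thm:nonamenable}
Let \(G\) be a non-amenable Lie group with finitely many components. Every Borel set that meets almost every orbit of the Poisson action has an uncountable distance set.
\end{theorem}

\begin{proof}
Suppose \(\CC\) is such a set and \(\D(\CC)\) is countable. Restrict the action \((X,\mu)\) to \(G\CC\), and take \(b\) and \(\alpha\) as in \eqref{eq:cocycle}. After enlarging \(\CC\) by finitely many translates, we may assume that \(b\) takes values in the identity component \(G^\circ\). Since \(G^\circ\) is not amenable, it has a quotient map \(q:G^\circ\to S\) onto a non-compact simple Lie group with trivial center. Put \(\beta=q\circ b\).

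The distribution of \(\beta\) has no atoms. Indeed, suppose \(\beta=s_0\) on a set \(A\) of positive measure. For every \(g\) near the identity there is \(x\in A\) with \(gx\in A\), and then \(q(g)=s_0\,q(\alpha(g,x))\,s_0^{-1}\). This confines a neighborhood of the identity in \(S\) to a countable set, which is absurd.

For \(0<r<1\) we construct an invariant coupling \((x,x')\) of \(\mu\) with itself. Fix a Borel map \(F:\R\to X\) that sends the standard Gaussian measure to \(\mu\). Let \(x_0\) have distribution \(\mu\). The map \(g\mapsto g\,b(g^{-1}x_0)\) takes countably many values \(z\), since each of them satisfies \(z^{-1}x_0\in\CC\). Its fibers \(V_z\) partition \(G\), and the family \((z,V_z)\) depends equivariantly on \(x_0\). Independently for each \(z\), take a pair \((\gamma_z,\gamma_z')\) of jointly Gaussian standard variables with correlation \(r\), and put
\[ x=\bigcup_z\bigl(zF(\gamma_z)\bigr)\cap(V_z\times\R),\qquad
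x'=\bigcup_z\bigl(zF(\gamma'_z)\bigr)\cap(V_z\times\R). \]
The joint distribution \(\mathbb P_r\) of \((x,x')\) is \(G\)-invariant. Conditionally on \(x_0\), each of \(x\) and \(x'\) has distribution \(\mu\).

We need two properties of this coupling, both obtained by conditioning on \(x_0\). First, the Ornstein--Uhlenbeck semigroup is strongly continuous on \(L^2\), so
\begin{equation}\label{eq:stable}
\lim_{r\to1}\mathbb P_r\bigl(f(x)\ne f(x')\bigr)=0
\end{equation}
for every Borel function \(f\) with countably many values. Second, E.~Nelson's hypercontractive inequality \cite{Ne} gives
\[ \mathbb P_r(x\in A,\ x'\in A)\le\mu(A)^{2/(1+r)} \]
for Borel \(A\subseteq X\). Partitioning \(S\) into \(n\) sets whose \(\beta\)-preimages have measure \(1/n\), we see that \(\mathbb P_r(\beta(x)=\beta(x'))\le n^{1-2/(1+r)}\) for all \(n\). Hence \(u(x,x')=\beta(x)\beta(x')^{-1}\) is almost surely different from the identity.

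Let \(\nu_r\) be the distribution of the line spanned by \(\Ad u(x,x')-1\) in the projective space of \(\mathrm{End}(\lie s)\), on which \(S\) acts by conjugation. If \(g\in G^\circ\) and \(\alpha(g,x)=\alpha(g,x')\), then
\[ u(gx,gx')=q(g)\,u(x,x')\,q(g)^{-1}. \]
By \eqref{eq:stable}, any weak limit \(\nu\) of the measures \(\nu_r\) as \(r\to1\) is \(S\)-invariant. The analytic function \(\det(\Ad u-1)\) vanishes on \(\exp\lie s\), hence on all of \(S\). So \(\nu\) is supported on the closed set of lines spanned by singular operators.

By a lemma of H.~Furstenberg \cite{Fu}, in a finite dimensional representation of a connected non-compact simple Lie group, every invariant probability measure on the projective space is supported on fixed points. Since \(S\) has no non-trivial characters, we obtain a non-zero singular operator that commutes with \(\Ad S\). Its kernel is a non-zero proper ideal of the simple Lie algebra \(\lie s\), a contradiction.
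\end{proof}

\section{The criterion, and a single tile}\label{sec:main}

\begin{theorem}\label{thm:main}
Let \(G\) be a Lie group with finitely many connected components.
\begin{enumerate}[(I)]
\item Assume \(G\) is not amenable. Its Poisson action has no cross section with a countable distance set, even off a null set.
\item Assume \(G\) is amenable and has exponential growth. Every free probability preserving action of \(G\) has, off a null set, a cross section with a countable distance set. The Poisson action has no regular cross section, even off a null set.
\item Assume \(G\) is real algebraic and has polynomial growth. If its Lie algebra is defined over \(\A\), then every free Borel action of \(G\) has a regular cross section. Otherwise no free probability preserving action has one, even off a null set.
\end{enumerate}
In particular, all free Borel actions of a real algebraic group have regular cross sections if and only if the group has polynomial growth and its Lie algebra is defined over \(\A\).
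\end{theorem}

\begin{proof}
(I) This is Theorem \ref{thm:nonamenable}.

(II) The second assertion is Theorem \ref{thm:growth}. For the first we recall the usual argument (cf.\ \cite{GS} and \cite[Section 2]{Sl-time}). Fix a countable dense subgroup \(\Lambda\le G\) and a complete right-invariant metric on \(G\), which we transfer to the orbits. Let \(\CC_0\) be a cross section, with distinct points at least \(\epsilon>0\) apart. By the Connes--Feldman--Weiss theorem \cite{CFW}, off a null set the orbit equivalence relation on \(\CC_0\) is the union of finite Borel equivalence relations \(\mathsf E_0\subseteq\mathsf E_1\subseteq\cdots\), where \(\mathsf E_0\) is equality.

Suppose the points have been moved so that each \(\mathsf E_n\)-class lies in one \(\Lambda\)-orbit. In every \(\mathsf E_{n+1}\)-class, keep one \(\mathsf E_n\)-class in place. Replace each of the others, say \(\{\lambda_1x,\dots,\lambda_kx\}\) with \(\lambda_i\in\Lambda\), by \(\{\lambda_1ux,\dots,\lambda_kux\}\). Here \(u\) is chosen so that \(ux\) is in the \(\Lambda\)-orbit of the class kept in place and no point moves by more than \(2^{-n-3}\epsilon\). An enumeration of \(\Lambda\) makes the choice Borel. Every point converges and moves by at most \(\epsilon/4\) in total. The value of \(\rho\) on any given pair of points is eventually a constant element of \(\Lambda\). So the limit points form a cross section whose distance set is contained in \(\Lambda\).

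(III) Combine Theorem \ref{thm:positive} and Proposition \ref{prop:algebraic}.

The last statement follows from (III) and Theorem \ref{thm:growth}.
\end{proof}

\begin{remark}
The steps between neighboring points can be prescribed. Let \(S\) be any generating set of the group \(\Lambda\) in Theorem \ref{thm:positive}. Spell each element of the finite set \(S_0\) from its proof as a word in \(S\cup S^{-1}\), and add the intermediate points to the cross section. The result is still regular, and any two of its points in one orbit are joined within it by a chain of steps from \(S\cup S^{-1}\). The proof uses only the properties of \(\Gamma\) stated in Lemma \ref{lem:lattice}. For \(G=\R^d\) one may therefore take as \(\Lambda\) any finitely generated dense subgroup, with \(\Gamma=\Lambda\) viewed as a lattice in \(\Lambda\otimes\R\cong\R^d\times H\).
\end{remark}

We close with the isometry groups of Euclidean and hyperbolic spaces, where distances have their ordinary meaning. A \emph{factor} of the Poisson process on such a space is an almost everywhere defined measurable function of it that commutes with all isometries; see, for example, \cite{Ti}. A \emph{Delone set} is a uniformly discrete and relatively dense set.

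\begin{corollary}\label{cor:poisson}
Let \(d\ge2\). The Poisson process on \(\R^d\) has a factor that is a Delone set with all pairwise distances in a fixed closed discrete subset of \(\R\). The Poisson process on \(\mathbb H^d\) has no factor that is a Delone set with all pairwise distances in a fixed countable set. Nor does it have a factor that is a locally finite face-to-face tiling by copies of a fixed countable family of compact convex polytopes.
\end{corollary}

\begin{proof}
The group \(\Isom(\R^d)\) acts freely on a conull set of Poisson configurations, and (III) gives a regular cross section \(\CC\). The set \(\{g(0):g^{-1}x\in\CC\}\) is the required factor, since its pairwise distances are of the form \(|h(0)|\) with \(h\in\D(\CC)\).

Now let \(G=\Isom(\mathbb H^d)\) and fix \(o\in\mathbb H^d\). The Poisson process on \(\mathbb H^d\) is a factor of the Poisson action: keep the points \((g,\tau)\) with \(\tau\) in a suitable bounded interval and send them to \(g(o)\). Suppose \(P(x)\) is a factor of the Poisson action that is a locally finite set, is not contained in a hyperplane, and has its distances in a fixed countable set. This covers Delone sets. It also covers the vertex sets of the tilings in question, because two given polytopes can share a facet in only finitely many ways.

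Fix a flag of totally geodesic subspaces \(\{o\}=F_0\subset F_1\subset\dots\subset F_d=\mathbb H^d\). Let \(\CC\) consist of those \(x\) for which \(P(x)\) contains \(p_0=o\) and some points \(p_i\in F_i\setminus F_{i-1}\), \(1\le i\le d\). This Borel set meets almost every orbit. Such a tuple \((p_i)\) is determined by its pairwise distances up to finitely many possibilities, and any point of \(\mathbb H^d\) is determined by its distances to the \(p_i\). So all the sets \(P(x)\), \(x\in\CC\), lie in one countable set \(\Sigma\). An element of \(\D(\CC)\) maps one of the tuples \((p_i)\) into \(\Sigma\) and is determined by its restriction to that tuple. Hence \(\D(\CC)\) is countable, contrary to Theorem \ref{thm:nonamenable}.
\end{proof}

On the line, a tiling of the orbits by a single interval requires an eigenfunction, by a criterion of W.~Ambrose \cite{Am}. In higher dimensions, once tiles may be rotated, nothing is required. Recall that \(\Delta\) is the right triangle with legs \(1\) and \(2\). The rotation used below is the one that occurs in the pinwheel tiling \cite{Ra} and in the groups of I.~Leary and A.~Minasyan \cite{LM}.

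\begin{theorem}\label{thm:one-tile}
Let \(d\ge2\). Every free Borel action of \(G=\Isom(\R^d)\) has an equivariant Borel map to the space of tilings of \(\R^d\) by congruent copies of \(\Delta\times[0,1]^{d-2}\).
\end{theorem}

\begin{proof}
Let \(Z\le G\) be the group of translations by \((2\Z)^d\), and let \(Y=G/Z\). We think of \(gZ\in Y\) as a \emph{grid}: the image under \(g\) of the standard tiling by cubes of side \(2\), together with a \emph{frame}, which is the linear part of \(g\). For \(1\le a<d\), identify the plane of the coordinates \(a\) and \(a+1\) with \(\mathbb C\). Let \(R_a\) multiply this plane by
\[ \frac{2+i}{2-i}=\frac{3+4i}{5} \]
and fix the other coordinates. Let \(\mathcal R\subseteq O(d)\) consist of the identity, one coordinate reflection, and all \(R_a^{\pm1}\). Since \((3+4i)/5\) is not a root of unity, \(\mathcal R\) generates a dense subgroup of \(O(d)\). A \emph{move of type} \(R\in\mathcal R\) leads from a grid \(gZ\) to any of the grids \(gzRZ\), \(z\in Z\). This is a closed \(G\)-invariant relation, as \(Z\cap RZR^{-1}\) has finite index in \(Z\). The reverse of a move is a move.

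Take \(s=2\), let \(G_1\) be the group of all translations, and let \(\equiv_1\) be the relation of having the same frame. A path in \(\PP_n\) consists of two parts. The first is a sequence of \(r_n\) arbitrary moves. The second consists, for each \(a\) in turn, of \(k_n\) moves of type \(R_a\) followed by \(k_n\) moves of type \(R_a^{-1}\). The second part ends with the frame it started with. If \(r_n\) is so large that \(\mathcal R^{r_n}\) is \(2^{-n}\)-dense in \(O(d)\), then \eqref{eq:steer} holds for \(j=0\).

By varying the elements \(z\) in the second part we do not change any frame along the path, and we can translate the final grid, in its own coordinates, by any vector of \((2\Z)^d+\sum_aR_a^{k_n}(2\Z)^d\). The Gaussian integers \(2+i\) and \(2-i\) are coprime, so
\[ \Z[i]+\Bigl(\frac{2+i}{2-i}\Bigr)^{k}\Z[i]=(2-i)^{-k}\Z[i]. \]
For large \(k_n\) the available vectors are therefore \(2^{-n}\)-dense in \(\R^d\), and \eqref{eq:steer} holds for \(j=1\). We have constructed a steering system.

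Let us see how two grids \(A\) and \(B\) related by a move fit together. Their common vertices form a translate of a rectangular lattice. This lattice divides \(\R^d\) into boxes with corners at its points, which we call the \emph{boxes of} \(\{A,B\}\). For the identity and the reflection, the boxes are the cubes of \(A\). For a move of type \(R_a\), in the coordinates of \(A\) the lattice is \(2(2+i)\Z[i]\times(2\Z)^{d-2}\).

Scale down by \(2\) and look at the plane. Up to translation by \((2+i)\Z[i]\), the boxes have two edges, which go from \(0\) to \(2+i\) and from \(0\) to \(-1+2i\). The first crosses the unit squares with lower left corners \(0\) and \(1\). The second crosses those with lower left corners \(-1\) and \(-1+i\). These four corners are distinct modulo \(2+i\). So each square is crossed by at most one edge, and that edge runs from a corner of the square to the midpoint of a side.

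In the original scale, such an edge cuts a square into one copy of \(\Delta\) and a trapezoid made of three copies of \(\Delta\). An uncut square is made of four copies. The case of \(R_a^{-1}\) is the mirror image. We conclude that
\begin{equation}\label{eq:fit}
\text{the boxes of \(\{A,B\}\) cut each cube of \(A\) into parts that can be tiled by \(\Delta\times[0,1]^{d-2}\).}
\end{equation}
Let \(r\) be an upper bound for the diameters of all boxes.

Fix a cocompact cross section \(\CC_0\). For \(x\in X\) and \(y\in\CC_0\cap Gx\), call \(\rho(x,y)(0)\in\R^d\) the \emph{site} of \(y\). The sites form a locally finite family, and they are \(r_0\)-dense in \(\R^d\) for some \(r_0\) independent of \(x\). Choose the set \(V\) of Section \ref{sec:regions} so large that distinct points whose sites are within \(4r+2r_0\) of each other are adjacent. Let \(\psi\) be given by Theorem \ref{thm:steering}. For \(w\in\R^d\) define the grid
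\[ \Phi_x(w)=\rho(x,y)\psi(y), \]
where \(y\) has the site nearest to \(w\) and ties are broken by a Borel linear order on \(\CC_0\). Then \(\Phi_{gx}(gw)=g\Phi_x(w)\). On every ball of radius \(2r\), the function \(\Phi_x\) is either constant or takes two values related by a move.

We now straighten the boundaries between different grids. If \(\Phi_x\) is constant on the ball of radius \(r\) around \(w\), put \(\Phi'_x(w)=\Phi_x(w)\). Otherwise it takes two values \(A\) and \(B\) there, and we let \(\Phi_x'(w)\) be the value of \(\Phi_x\) at the center of the box of \(\{A,B\}\) that contains \(w\). This defines \(\Phi_x'\) outside a Lebesgue null set. If \(\Phi_x\) takes the two values \(A\) and \(B\) on a ball of radius \(2r\), then the second rule describes \(\Phi_x'\) almost everywhere on the concentric ball of radius \(r\), because it agrees with the first rule wherever the first applies.

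Consider the sets \(Q\cap\{\Phi'_x=A\}\), where \(A\) is a grid and \(Q\) is a cube of \(A\). Up to null sets they form a locally finite partition of \(\R^d\). Apply the last observation to the ball of radius \(2r\) around the center of \(Q\). It shows that each of these sets is, up to a null set, either empty, or all of \(Q\), or one of the parts in \eqref{eq:fit}. In the coordinates of \(A\) only finitely many shapes occur, up to translation. Fix a tiling of each of them by \(\Delta\times[0,1]^{d-2}\). Together these give a tiling of \(\R^d\) that depends on \(x\) in a Borel and equivariant way.
\end{proof}

\begin{thebibliography}{GJKS22}

\bibitem[AM22]{AM} M.~Ab\'ert and S.~Mellick, \emph{Point processes, cost, and the growth of rank in locally compact groups}, Israel J. Math. 251 (2022).

\bibitem[Amb41]{Am} W.~Ambrose, \emph{Representation of ergodic flows}, Ann. of Math. 42 (1941).

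\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[BH18]{BH} M.~Bj\"orklund and T.~Hartnick, \emph{Approximate lattices}, Duke Math. J. 167 (2018).

\bibitem[BJ07]{BJ} C.~M.~Boykin and S.~Jackson, \emph{Borel boundedness and the lattice rounding property}, Contemp. Math. 425, Amer. Math. Soc., 2007.

\bibitem[Bre14]{Br} E.~Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. 8 (2014).

\bibitem[CFW81]{CFW} A.~Connes, J.~Feldman, and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981).

\bibitem[DS26]{DS} B.~Duckworth and K.~Slutsky, \emph{Separating orbits by entire functions}, arXiv:2604.05169.

\bibitem[Fur76]{Fu} H.~Furstenberg, \emph{A note on Borel's density theorem}, Proc. Amer. Math. Soc. 55 (1976).

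\bibitem[GJKS22]{GJKS} S.~Gao, S.~Jackson, E.~Krohne, and B.~Seward, \emph{Forcing constructions and countable Borel equivalence relations}, J. Symb. Log. 87 (2022).

\bibitem[GS94]{GS} V.~Ya.~Golodets and S.~D.~Sinel'shchikov, \emph{Classification and structure of cocycles of amenable ergodic equivalence relations}, J. Funct. Anal. 121 (1994).

\bibitem[Gui73]{Gu} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973).

\bibitem[Ioa11]{Io} A.~Ioana, \emph{Cocycle superrigidity for profinite actions of property (T) groups}, Duke Math. J. 157 (2011).

\bibitem[Jen73]{Je} J.~W.~Jenkins, \emph{Growth of connected locally compact groups}, J. Funct. Anal. 12 (1973).

\bibitem[Kec92]{Ke92} A.~S.~Kechris, \emph{Countable sections for locally compact group actions}, Ergodic Theory Dynam. Systems 12 (1992).

\bibitem[Kec95]{Ke95} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

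\bibitem[KQS15]{KQS} B.~Kra, A.~Quas, and A.~\c{S}ahin, \emph{Rudolph's two step coding theorem and Alpern's lemma for \(\R^d\) actions}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem[KST99]{KST} A.~S.~Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999).

\bibitem[LM21]{LM} I.~J.~Leary and A.~Minasyan, \emph{Commensurating HNN extensions: nonpositive curvature and biautomaticity}, Geom. Topol. 25 (2021).

\bibitem[Mac20]{Ma} S.~Machado, \emph{Approximate lattices and Meyer sets in nilpotent Lie groups}, Discrete Anal. (2020), arXiv:1810.10870.

\bibitem[MZ42]{MZ} D.~Montgomery and L.~Zippin, \emph{A theorem on Lie groups}, Bull. Amer. Math. Soc. 48 (1942).

\bibitem[Nel73]{Ne} E.~Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12 (1973).

\bibitem[Pop08]{Po} S.~Popa, \emph{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. 21 (2008).

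\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem[Rad94]{Ra} C.~Radin, \emph{The pinwheel tilings of the plane}, Ann. of Math. 139 (1994).

\bibitem[Rud76]{Ru76} D.~Rudolph, \emph{A two-valued step coding for ergodic flows}, Math. Z. 150 (1976).

\bibitem[Rud88]{Ru88} D.~Rudolph, \emph{Rectangular tilings of \(\R^n\) and free \(\R^n\)-actions}, Lecture Notes in Math. 1342, Springer, 1988.

\bibitem[RW00]{RW} D.~Rudolph and B.~Weiss, \emph{Entropy and mixing for amenable group actions}, Ann. of Math. 151 (2000).

\bibitem[Slu16]{Sl-dist} K.~Slutsky, \emph{Cross sections of Borel flows with restrictions on the distance set}, arXiv:1604.02215.

\bibitem[Slu17]{Sl-loe} K.~Slutsky, \emph{Lebesgue orbit equivalence of multidimensional Borel flows: a picturebook of tilings}, Ergodic Theory Dynam. Systems 37 (2017).

\bibitem[Slu19a]{Sl-time} K.~Slutsky, \emph{On time change equivalence of Borel flows}, Fund. Math. 247 (2019).

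\bibitem[Slu19b]{Sl-reg} K.~Slutsky, \emph{Regular cross sections of Borel flows}, J. Eur. Math. Soc. 21 (2019).

\bibitem[Tim04]{Ti} \'A.~Tim\'ar, \emph{Tree and grid factors for general point processes}, Electron. Comm. Probab. 9 (2004).

\end{thebibliography}

\end{document}
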